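\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{SZ}{Schwartz--Zippel Lemma}
\DeclareMathOperator{\opt}{opt}

\title{An Elementary $O^*(1.588^k)$ Algorithm for Co-Path Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$k$-Co-Path Set}, the task is to turn a graph into disjoint paths by removing $k$ edges. Sullivan and van der Poel proved that a randomized linear-fpt algorithm decides this problem in $O^*(1.588^k)$ time. We give a short proof of their theorem whose only outside ingredient is the Schwartz--Zippel Lemma. After applying a single contraction rule, the algorithm multiplies out one trinomial per edge over a field of characteristic two. A double count shows that the factors can be ordered so that only $k/3+o(k)$ vertices matter at any time. It also gives a short proof of the known $n/6+o(n)$ bound on the cutwidth of cubic graphs.
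\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{co-path set} of a graph is a set of edges whose removal leaves only vertex-disjoint paths. Finding a smallest one is NP-hard, and arises when genetic markers must be ordered from noisy radiation hybrid data~\cite{zhang}. We consider the following parameterization.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textsc{$k$-Co-Path Set}\\
\textbf{Input:} A graph $G$ on $n$ vertices and an integer $k\ge 0$.\\
\textbf{Parameter:} $k$\\
\textbf{Problem:} Does $G$ have a co-path set with exactly $k$ edges?
\end{minipage}}
\end{center}

Following earlier fpt algorithms~\cite{zhang,feng}, Sullivan and van der Poel~\cite{svdp} obtained a linear-fpt algorithm with running time\footnote{The notation $O^*$ hides factors polynomial in $n$, and \emph{linear-fpt} means time $O(f(k)\,n)$.} $O^*(1.588^k)$. They compute the kernel of~\cite{feng}, branch until all degrees are at most $10$, and finish with Cut\&Count~\cite{cygan}, using markers, the Isolation Lemma and a fast $\mathbb{Z}_4$ product. Their exponent comes from the treewidth bound of Fomin et al.~\cite{fgss}. That bound rests on the pathwidth theorem of Fomin and H{\o}ie~\cite{fh}, which rests in turn on the bisection theorem of Monien and Preis~\cite{mp}.

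Two recent preprints obtain faster algorithms from deeper tools. Gaspers~\cite{gaspers} keeps the kernel and the Cut\&Count routine, drops the branching, and reaches $O^*(2^{5k/8+o(k)})$ through a pathwidth bound proved with Gaussian labelings and computer-assisted certificates. Tsur~\cite{tsur} reaches deterministic time $O^*(2^{o(k)})$ by a reduction to a counting algorithm of Wu and Wang~\cite{wuwang}, which relies on a tensor contraction theorem from the recently announced refutation of the Exponential Time Hypothesis~\cite{eth}.

Our aim is a simple proof of the original bound that uses none of these results.

\begin{theorem}[Sullivan and van der Poel~\cite{svdp}]\label{main}
A randomized linear-fpt algorithm solves \textsc{$k$-Co-Path Set} in $O^*(1.588^k)$ time and answers correctly with probability at least $2/3$.
\end{theorem}

Our algorithm takes time $O(n+1.588^k)$. It never accepts a no-instance, so repetition makes the error as small as desired.

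Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sweep} solves the problem in $O^*(4^w)$ time when the edges are given in an order of width $w$. Section~\ref{sec:result} shrinks the graph to at most $6k$ edges, finds an order of width $k/3+o(k)$, and deduces Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

The graph $G$ is simple, has $m$ edges, and is given by adjacency lists. A \emph{linear forest} is an acyclic set of edges with at most two edges at each vertex, so co-path sets are the complements of linear forests. Let $\opt(G)$ be the smallest size of a co-path set. Supersets of co-path sets are co-path sets, so $(G,k)$ is a yes-instance exactly when $\opt(G)\le k\le m$.

\begin{definition}
Given an order $e_1,\dots,e_m$ of the edges, a vertex is \textbf{active} at time $i$ if it is incident both to one of $e_1,\dots,e_i$ and to one of $e_{i+1},\dots,e_m$. The \textbf{width} of the order is the largest number of vertices active at one time.
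\end{definition}

We use one result without proof.

\begin{SZ}[\cite{schwartz,zippel}]
A non-zero polynomial of total degree at most $d$ over a finite field $\mathbb{F}$ vanishes at a uniformly random point with probability at most $d/|\mathbb{F}|$.
\end{SZ}

\section{An $O^*(4^w)$ Algorithm via Orientations}\label{sec:sweep}

The following theorem takes the place of the treewidth algorithm in~\cite{svdp}.

\begin{theorem}\label{thm:sweep}
There is a randomized algorithm \emph{\texttt{sweep}} that, given $G$, $k$ and an edge order of width $w$, runs in $O^*(4^w)$ time, rejects if $\opt(G)>k$, and accepts with probability at least $2/3$ if $\opt(G)\le k$.
\end{theorem}

As in Cut\&Count~\cite{cygan}, unwanted subgraphs are counted an even number of times. We arrange this by letting each cycle cancel against its reversal, a device familiar from Bj\"orklund's Hamiltonicity algorithm~\cite{bjorklund}.

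\subsection{Cancelling}

Let $\mathbb{F}$ be the smallest field of characteristic two with at least $6m$ elements. It can be built in polynomial time by searching for an irreducible polynomial. Take a variable $x_e$ for each edge and a variable $y_v$ for each vertex.

A \emph{configuration} is an orientation of some of the edges of $G$ in which all in-degrees and out-degrees are at most one. Its \emph{weight} is the product of $x_{uv}\,y_u$ over its arcs $u\to v$. Let $Q_j\in\mathbb{F}[x,y]$ be the total weight of the configurations that leave exactly $j$ edges unused.

\begin{lemma}\label{lem:cancel}
$Q_j\neq 0$ if and only if $G$ has a co-path set of size $j$.
\end{lemma}

\begin{proof}
Fix a set $A$ of $m-j$ edges. The coefficient of $\prod_{e\in A}x_e$ in $Q_j$ comes from the configurations that use exactly $A$. There are none unless $A$ is a disjoint union of paths and cycles. In that case each component is oriented, independently, in one of its two directions, so the coefficient is a product with one factor per component. A cycle $C$ gives the factor $2\prod_{v\in C}y_v=0$. A path $v_0v_1\cdots v_r$ with $r\ge1$ gives $(y_{v_0}+y_{v_r})\,y_{v_1}\cdots y_{v_{r-1}}\ne0$. Thus the coefficient is non-zero exactly when $A$ is a linear forest.
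\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Give all $x_e$ and $y_v$ independent uniformly random values in $\mathbb{F}$. Take new variables $t$, $a_v$ and $b_v$, which record an unused edge, an arc leaving $v$ and an arc entering $v$, and consider
\[
\prod_{uv\in E(G)}\bigl(t+x_{uv}\,y_u\,a_ub_v+x_{uv}\,y_v\,a_vb_u\bigr).
\]
Each term of the expansion skips or orients every edge. It describes a configuration exactly when it is divisible by no $a_v^2$ and no $b_v^2$. Discarding the other terms and then setting all $a_v=b_v=1$ therefore gives $\sum_j Q_j(x,y)\,t^j$.

The algorithm \texttt{sweep} multiplies in the factors in the given order. After each multiplication it discards the terms divisible by some $a_v^2$ or $b_v^2$, and then sets $a_v=b_v=1$ for each vertex $v$ with no edges left to process. These two variables occur in no later factor, so substituting early does not change the result. After each step, the stored polynomial has degree at most $m$ in $t$ and is multilinear in its other variables, which all belong to active vertices. It thus has at most $(m+1)4^w$ coefficients, and the total time is $O^*(4^w)$.

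We accept if $t^j$ has a non-zero coefficient for some $j\le k$. By Lemma~\ref{lem:cancel}, this cannot happen if $\opt(G)>k$. Otherwise some $Q_j$ with $j\le k$ is a non-zero polynomial of degree at most $2m$, and it vanishes at our point with probability at most $2m/|\mathbb{F}|\le1/3$.
\end{proof}

\section{Reaching $O^*(1.588^k)$ in Arbitrary Graphs}\label{sec:result}

It remains to supply \texttt{sweep} with a small graph and a narrow order. Call a vertex a \emph{branch vertex} if its degree is at least three. Let $B$ be the set of branch vertices, and put
\[
\mu(G)=\sum_{v\in B}(\deg(v)-2).
\]
A co-path set contains at least $\deg(v)-2$ edges at each $v\in B$, and every edge has two ends. Hence $\mu(G)\le2\opt(G)$, as observed in~\cite{svdp}.

\subsection{Kernelization}

An instance $(G,k)$ is \emph{reduced} if $G$ has no isolated vertices, every edge has an end in $B$, and $\mu(G)\le2k$. Such an instance has at most $\sum_{v\in B}\deg(v)\le3\mu(G)\le6k$ edges. We obtain one with a version of the standard rule for shortening paths of degree-two vertices.

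\begin{lemma}\label{lem:kernel}
In $O(n+m)$ time we can either conclude that $\opt(G)>k$, or find a reduced instance $(G',k')$ with $k'\le k$ such that $\opt(G)\le k$ if and only if $\opt(G')\le k'$.
\end{lemma}

\begin{proof}
While some edge $uv$ has both ends of degree at most two, contract it. If this creates two parallel edges, delete one of them and decrease $k$ by one.

To see that this is safe, note that some largest linear forest contains $uv$. Indeed, adding $uv$ to a linear forest never violates the degree bound, and if it closes a cycle we can drop another edge of that cycle. The merged vertex has degree at most two, so contraction maps the linear forests containing $uv$ bijectively to the linear forests of the multigraph $G/uv$. Thus it preserves $\opt$. A linear forest uses at most one of two parallel edges, so deleting one of them lowers $\opt$ by exactly one.

Each application removes an edge and takes constant time if we keep a list of the eligible edges, since new ones appear only at a vertex whose degree has just fallen to two. At the end, discard the isolated vertices and call the result $(G',k')$. If $\mu(G')>2k'$ then $\opt(G')>k'$, and otherwise $(G',k')$ is reduced.
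\end{proof}

\subsection{Width of Reduced Instances}

We first treat graphs of maximum degree three. Let $H$ be a loopless multigraph with $N\geq 1$ vertices, all of degree at most three. Write $e(U,W)$ for the number of edges between disjoint vertex sets $U$ and $W$, and let $\delta(S)=e(S,V(H)\setminus S)$. A subset $T$ of $S$ is \emph{helpful} if $\delta(S\setminus T)<\delta(S)$.

Apart from its constants and size bound, the next statement is the key lemma of Monien and Preis~\cite{mp}. They prove it through a sequence of graph transformations. We replace these by a double count.

\begin{lemma}\label{lem:helpful}
Let $L\ge1$ be an integer and let $S\subseteq V(H)$. If $3\delta(S)>(1+2/L)|S|$, then we can find a helpful subset of $S$ with at most $28L^2$ vertices in time polynomial in $N$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $S$ that have an edge leaving $S$, and let $I=S\setminus X$. A vertex with two or more edges leaving $S$ is helpful by itself. So assume that each vertex of $X$ has exactly one, and hence $\delta(S)=|X|$.

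\smallskip\noindent\emph{Blocks.}
Call a component of $H[I]$ \emph{small} if it has fewer than $L$ vertices. Partition every other component into connected \emph{blocks} $P$ with $L\le|P|<3L$. To do so, root a spanning tree at a leaf. While the tree has at least $3L$ vertices, cut off a minimal rooted subtree with at least $L$ vertices. This subtree has fewer than $2L$ vertices, as its root has at most two children. Since a block $P$ is connected, at most $3|P|-2(|P|-1)$ edges leave it, that is,
\begin{equation}\label{eq:block}
e(P,I\setminus P)+e(P,X)\le|P|+2.
\end{equation}

\smallskip\noindent\emph{Candidates.}
Let $P$ be a block or the empty set, and let $Y\subseteq X$ have no neighbor in any block other than $P$. Let $U$ be the union of $P$, $Y$ and the small components adjacent to $Y$. Let $Z$ be the set of vertices of $X\setminus Y$ adjacent to $U$, and put $T=T(P,Y)=U\cup Z$.

Removing $T$ from $S$ takes $|Y|+|Z|$ edges out of the cut and adds the edges from $T$ to $S\setminus T$. Each vertex of $Z$ has at most one such edge, because one of its edges leaves $S$ and another goes to $U$. An edge from $U$ to $S\setminus T$ cannot end in $X$, by the choice of $Z$. So it ends in $I\setminus U$, and then it starts in $P$, by the choice of $U$. Therefore
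\begin{equation}\label{eq:move}
\delta(S\setminus T)\le\delta(S)-|Y|+e(P,I\setminus P).
\end{equation}

If some $v\in X$ has no edge to a block, then $T(\emptyset,\{v\})$ is helpful by~\eqref{eq:move}. So assume that every vertex of $X$ sends one or two edges to blocks. For each block $P$, let $Y_P$ consist of the vertices of $X$ that send one edge to $P$ and no other edge to any block. We test all the sets $T(P,Y_P)$.

\smallskip\noindent\emph{Double count.}
Suppose that none of them is helpful. Then~\eqref{eq:move} gives $|Y_P|\le e(P,I\setminus P)$ for every block, and so by~\eqref{eq:block},
\[
|Y_P|+e(P,X)\le|P|+2\le(1+2/L)|P|.
\]
Sum over all blocks. Every vertex of $X$ is counted twice on the left: it either sends two edges to blocks, or sends one and lies in some $Y_P$. Thus $2|X|\le(1+2/L)|I|$. Adding $|X|$ gives $3\delta(S)\le(1+2/L)|S|$, a contradiction.

\smallskip\noindent\emph{Size.}
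For $T(\emptyset,\{v\})$ we have $|U|<2L$. For $T(P,Y_P)$ we have $|Y_P|\le e(P,X)\le3L+1$, and each vertex of $Y_P$ is adjacent to at most one small component, so $|U|\le3L+(3L+1)L\le7L^2$. In both cases $|T|\le4|U|\le28L^2$.
\end{proof}

We now follow the plan of Fomin and H{\o}ie~\cite{fh}: cut the graph into two nearly equal parts and take each part apart separately. The resulting bound is known from their work, and Gaspers~\cite{gaspers} has lowered its constant by Gaussian methods.

\begin{lemma}\label{lem:cubic}
In polynomial time we can order the vertices of $H$ as $h_1,\dots,h_N$ so that $\delta(\{h_1,\dots,h_i\})\le N/6+O(N^{2/3})$ for all $i$.
\end{lemma}

\begin{proof}
Put $L=\lceil N^{1/3}\rceil$, $q=28L^2$ and
\[
c=\tfrac13(1+2/L)(N/2+q)=N/6+O(N^{2/3}).
\]
Whenever $|S|\le N/2+q$ and $\delta(S)>c$, Lemma~\ref{lem:helpful} supplies a helpful subset of $S$ with at most $q$ vertices.

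Split $V(H)$ as evenly as possible into $S_1$ and $S_2$. While more than $c$ edges join the two parts, move such a helpful subset of the larger part (either part, in a tie) to the other. Both parts keep size at most $N/2+q$ and each move shrinks the cut, so after $O(N)$ moves $\delta(S_1)=\delta(S_2)\le c$.

Next, empty each part $S$ in rounds. If $\delta(S)\le c$, remove any one vertex. Otherwise remove a helpful subset of size at most $q$, one vertex at a time. Removing a vertex raises $\delta(S)$ by at most three, so $\delta(S)\le c+3$ after each round and $\delta(S)\le c+3+3q$ throughout.

List $S_1$ in reverse order of removal, followed by $S_2$ in order of removal. Each prefix of this list is one of the sets $S$ just encountered, or the complement of one.
\end{proof}

The usual device of stretching a vertex into a path carries this bound over to arbitrary degrees, so no branching is needed.

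\begin{lemma}\label{lem:width}
Given a reduced instance $(G,k)$, we can find an edge order of width at most $k/3+O(k^{2/3})$ in time polynomial in $k$.
\end{lemma}

\begin{proof}
Assume that $G$ has an edge. Replace each branch vertex $v$ by a path $\Pi_v$ on $\deg(v)-2$ new vertices, and attach the edges at $v$ to these so that each new vertex has degree three. All neighbors of the other vertices now lie on such paths. Delete the vertices of degree one, and replace each vertex of degree two by a \emph{shortcut} edge between its two neighbors. The result is a loopless multigraph $H$ of maximum degree at most three with $N=\mu(G)\le2k$ vertices.

Order $V(H)$ by Lemma~\ref{lem:cubic} and put $W_i=\{h_1,\dots,h_i\}$. In round $i=1,\dots,N$, list the edges of $G$ that were attached to $h_i$ and are not yet listed. Every edge of $G$ has a branch vertex as an end, so every edge gets listed.

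We charge each vertex $v$ of $G$ that is active after round $i$ to an edge of $H$ leaving $W_i$.
\begin{itemize}
\item If $v\notin B$, it has one listed and one unlisted edge. Its shortcut leaves $W_i$, and we charge the shortcut.
\item If $v\in B$ and $\Pi_v$ meets $W_i$, then $\Pi_v$ also has a vertex outside $W_i$, because $v$ has an unlisted edge. We charge an edge of $\Pi_v$ leaving $W_i$.
\item If $v\in B$ and $\Pi_v$ avoids $W_i$, then a listed edge at $v$ was attached to $W_i$ at its other end. We charge this edge, which joins $W_i$ to $\Pi_v$.
\end{itemize}
The three cases charge different kinds of edges, and in each case the edge determines $v$. So at most $\delta(W_i)$ vertices are active after round $i$. A round lists at most three edges and so activates at most six vertices. The width is therefore at most $N/6+O(N^{2/3})\le k/3+O(k^{2/3})$.
\end{proof}

\subsection{The Algorithm \texttt{sweep-copath}}

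On input $(G,k)$, the complete algorithm does the following.
\begin{enumerate}
\item Reject if $m>n+k$ or $k>m$.
\item Apply Lemma~\ref{lem:kernel}, and either reject or obtain a reduced instance $(G',k')$.
\item Order the edges of $G'$ by Lemma~\ref{lem:width}.
\item Run \texttt{sweep} on $(G',k')$ with this order, and return its answer.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
A linear forest has at most $n$ edges, so Step~1 rejects only no-instances. After it, $(G,k)$ is a yes-instance exactly when $\opt(G)\le k$. By Lemma~\ref{lem:kernel} and Theorem~\ref{thm:sweep}, no-instances are always rejected and yes-instances are accepted with probability at least $2/3$.

Step~1 can stop counting edges once it passes $n+k$, so Steps~1 and~2 take $O(n+k)$ time. The graph $G'$ has $O(k)$ vertices and edges, so Steps~3 and~4 take time $4^{k/3+O(k^{2/3})}(k+1)^{O(1)}$. Since $4^{1/3}=1.5874\ldots<1.588$, the total is $O(n+1.588^k)$.
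\end{proof}

\section{Conclusion}

The $O^*(1.588^k)$ bound for \textsc{$k$-Co-Path Set} follows from one contraction rule, one product of trinomials and one double count. The base $4^{1/3}$ arises because the graph stretches to at most $2k$ vertices of degree three, about a sixth as many vertices are active at once, and each active vertex carries two bits. Randomness enters only in testing whether $Q_j$ is zero. We do not know an equally short proof that gives a deterministic algorithm.

\begin{thebibliography}{99}
\small

\bibitem{bjorklund}
A.~Bj\"orklund.
Determinant sums for undirected Hamiltonicity.
\emph{SIAM J. Comput.}, 43(1):280--299, 2014.

\bibitem{cygan}
M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk.
Solving connectivity problems parameterized by treewidth in single exponential time.
In \emph{FOCS}, pages 150--159, 2011.

\bibitem{feng}
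Q.~Feng, Q.~Zhou, and J.~Wang.
Kernelization and randomized parameterized algorithms for Co-path Set problem.
\emph{J. Comb. Optim.}, 32(1):67--78, 2016.

\bibitem{fgss}
F.~V. Fomin, S.~Gaspers, S.~Saurabh, and A.~A. Stepanov.
On two techniques of combining branching and treewidth.
\emph{Algorithmica}, 54(2):181--207, 2009.

\bibitem{fh}
F.~V. Fomin and K.~H{\o}ie.
Pathwidth of cubic graphs and exact algorithms.
\emph{Inform. Process. Lett.}, 97(5):191--196, 2006.

\bibitem{gaspers}
S.~Gaspers.
Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms.
arXiv:2611.05146, 2026.

\bibitem{mp}
B.~Monien and R.~Preis.
Upper bounds on the bisection width of 3- and 4-regular graphs.
\emph{J. Discrete Algorithms}, 4(3):475--498, 2006.

\bibitem{eth}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, October 2026.

\bibitem{schwartz}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
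\emph{J. ACM}, 27(4):701--717, 1980.

\bibitem{svdp}
B.~D. Sullivan and A.~van der Poel.
A fast parameterized algorithm for Co-Path Set.
arXiv:1603.04376, 2016.

\bibitem{tsur}
D.~Tsur.
Subexponential parameterized algorithms for graph modification problems.
arXiv:2612.04656, 2026.

\bibitem{wuwang}
M.~Wu and M.~Wang.
Counting feedback vertex sets of all sizes in subexponential time, conditionally.
arXiv:2611.02548, 2026.

\bibitem{zhang}
C.~Zhang, H.~Jiang, and B.~Zhu.
Radiation hybrid map construction problem parameterized.
\emph{J. Comb. Optim.}, 27(1):3--13, 2014.

\bibitem{zippel}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM}, LNCS 72, pages 216--226, 1979.

\end{thebibliography}

\end{document}
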